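\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Xc}{{\mathcal X}}
\newcommand{\Yc}{{\mathcal Y}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\z}{\zeta}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Finite rank Toeplitz operators]{Finite Rank Toeplitz Operators:
Luecking's Theorem Fails for Smooth Elliptic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $d\ge2$ we construct a strongly elliptic second order equation with smooth
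complex coefficients and a nonzero smooth weight with compact support, such that the Toeplitz
operator in the space of solutions is zero. Every other finite rank occurs as well. This answers
in the negative a question of A.Alexandrov and G.Rozenblum.
\end{abstract}
\keywords{Bergman spaces, Toeplitz operators, elliptic equations, products of solutions}
\maketitle

\section{Introduction and the main result}\label{intro}

A Toeplitz operator in the Bergman space retains a lot of information about its weight. By the
theorem of D.Luecking \cite{Lue}, a compactly supported measure generates an operator of finite
rank only if it consists of finitely many point masses. In particular, a nonzero function with
compact support always generates an operator of infinite rank. This property was established in
several complex variables in \cite{Choe}, \cite{RShir}, for distributional weights and for measures
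in harmonic Bergman spaces in \cite{AR}, and for further spaces, including solutions of the
Helmholtz equation, in \cite{Roz}.

All these spaces consist of solutions of elliptic equations. A.Alexandrov and G.Rozenblum
\cite[Sect.~6]{AR} asked what happens for a general elliptic equation, and pointed out that the
answer was unknown already for rank $0$. In this case the question is whether the products
$u\bar v$ of solutions form a complete system. Completeness of products has been central in inverse
problems since the works of A.Calder\'on \cite{Cal} and J.Sylvester and G.Uhlmann \cite{SU}, and
for equations with variable principal part it was understood only very recently. L.Busch,
T.Liimatainen and G.Uhlmann \cite{BLU} proved it for self-adjoint second order operators with
analytic coefficients. C.C\^arstea, A.Feizmohammadi, K.Krupchyk and G.Uhlmann
\cite[Theorem~1.5]{CFKU}, developing the method of \cite{OA1}, proved it for all second order
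elliptic operators with smooth coefficients and \emph{real} principal part, the lower order terms
being arbitrary. On the negative side, uniqueness in Calder\'on's problem fails for
conductivities that are merely bounded and measurable, see \cite{OA2}.

We show that for general elliptic equations the answer is negative, even if the equation is
scalar, has second order, and all the data are smooth. Call a $C^\infty$ function $A$ on $\R^d$,
with values in complex symmetric $d\times d$ matrices, \emph{admissible} if $\re A(x)$ is positive
definite for all $x$ and $A=I$ outside a compact set. For a bounded domain $\Omega$, let
$\Hc_A(\Omega)$ be the closed subspace in $L_2(\Omega)$ formed by solutions of
\begin{equation}\label{eq}
\Div(A\nabla u)=0 .
\end{equation}
The Toeplitz operator $T_F$ with weight $F$ multiplies $u\in\Hc_A(\Omega)$ by $F$ and projects the
product orthogonally onto $\Hc_A(\Omega)$. Thus $(T_Fu,v)=\int Fu\bar v\,dx$.

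\begin{theorem}\label{Main}
Let $d\ge2$, let $\Omega\subset\R^d$ be a bounded domain and $n\ge0$ an integer. There exist an
admissible $A$, equal to $I$ outside a compact subset of $\Omega$, and a real function
$F\in C_0^\infty(\Omega)$, $F\not\equiv0$, such that $\rank T_F=n$. In particular, for $n=0$,
\[
\int_\Omega Fu\bar v\,dx=0\qquad\text{for all } u,v\in\Hc_A(\Omega).
\]
\end{theorem}

So the reality of the principal part in \cite{CFKU} cannot be dropped. The effect is not caused by
a shortage of solutions. The Dirichlet problem for \eqref{eq} is uniquely solvable by the
Lax--Milgram lemma. For linearly independent real $\xi,\eta$, the polynomial
$s\mapsto(\xi+s\eta)\cdot A(\xi+s\eta)$ has one root in the upper half-plane and one in the lower
one. Therefore \eqref{eq} has the unique continuation property, see \cite[Ch.~28]{Ho}, and with it
the Runge approximation property.

Our $A$ and $F$ are rotation invariant, which reduces the problem to an ordinary differential
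equation with a parameter $k$ running over a sequence. We let $k$ become complex. This is
T.Regge's device \cite{Reg}, which usually serves for proving uniqueness, see \cite{DN}. Another
way to uniqueness in the radial case goes through transformation operators and M\"untz's theorem,
see \cite{Ramm}. It was observed by V.Matsaev \cite{Mat} and L.Sakhnovich \cite{Sakh} that, for
equations of higher order, where the characteristic roots do not lie on one line, the existence of
transformation operators is tied to the analyticity of the coefficients. The function $|u|^2$
leads to a similar configuration of roots, and this suggests looking for a counterexample among
non-analytic coefficients.

In our construction $k$ stays in a narrow sector. The weight oscillates so fast that its Laplace
transform is very small in this sector. What remains is cancelled by a weak wave, reflected by the
coefficients, whose interference with the incident wave oscillates together with the weight. In
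Section~\ref{Sect2} we separate variables and fix the parameters. In Section~\ref{Sect3} we solve
the linearized cancellation problem, and in Section~\ref{Sect4} we estimate the error of the
linearization. A fixed point argument in Section~\ref{Sect5} completes the proof. None of the
results quoted above is used in it.

\section{Setting}\label{Sect2}

Let $\Sigma$ be the unit sphere in $\R^d$. For a solution $u$ of \eqref{eq} in the ball
$\{|x|<6\}$, denote by $u_j$ the orthogonal projection of $u|_\Sigma$ onto the space of spherical
harmonics of degree $j$. Theorem~\ref{Main} will follow from a more detailed statement.

\begin{theorem}\label{Radial}
Let $d\ge2$ and let $c_0,c_1,\dots$ be a bounded real sequence. There exist an admissible $A$ and a
real radial function $F\in C_0^\infty(\R^d)$, $F\not\equiv0$, such that $A-I$ is supported in
$\{1\le|x|\le6\}$, $F$ is supported in $\{2\le|x|\le5\}$, and
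\begin{equation}\label{form}
\int Fu\bar v\,dx=\sum_{j=0}^\infty c_j\,(u_j,v_j)_{L_2(\Sigma)}
\end{equation}
for all solutions $u,v$ of \eqref{eq} in the ball $\{|x|<6\}$.
\end{theorem}

We write $x=r\omega$, $\omega\in\Sigma$, and look for $A$ in the form
\begin{equation}\label{A}
A(x)=r^{1-d}\alpha(r)\,\omega\omega^{\top}+r^{3-d}\beta(r)(I-\omega\omega^{\top}),
\end{equation}
where $\alpha,\beta$ are smooth, have positive real parts, and equal $r^{d-1},r^{d-3}$,
respectively, for $r\le1$ and for $r\ge6$. The coefficient $y(r)$ of a spherical harmonic of degree
$j$ in the expansion of a solution satisfies
\begin{equation}\label{ode}
(\alpha y')'=\mu_j^2\beta y,\qquad \mu_j=\sqrt{j(j+d-2)},
\end{equation}
and is a multiple of $r^j$ for $r\le1$. We call such solutions of \eqref{ode} \emph{regular}; they
form a one-dimensional space. By orthogonality, \eqref{form} holds as soon as, for every $j$, some
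nonzero regular solution satisfies
\begin{equation}\label{goal}
\int_0^\infty F(r)|y(r)|^2r^{d-1}dr=c_j|y(1)|^2 .
\end{equation}

For $2\le r\le5$ we use the variable $t=5-r\in[0,3]$ and take
\begin{equation}\label{ansatz}
\alpha=\frac{\varphi(t)^2}{\la},\qquad \beta=\frac{\la L^2\varphi(t)^2}{4},\qquad
F=r^{1-d}|\varphi(t)|^2f(t),\qquad \la=1+i\tau .
\end{equation}
Here $\tau$ and $L$ are large positive numbers, and $\varphi$ will be close to $1$. For
$w=\varphi y$, the equation \eqref{ode} turns into
\begin{equation}\label{SL}
w''=\Big(\frac{\la^2k_j^2}{4}+\frac{\varphi''}{\varphi}\Big)w,\qquad k_j=L\mu_j,
\end{equation}
and the integral in \eqref{goal} turns into $\int_0^3f|w|^2dt$. The following computation, not
needed in the proof, shows why a complex $\la$ helps.

\begin{example}\label{toy}
Let $w=e^{-\la kt/2}+\rho e^{\la kt/2}$, with $k>0$ and a reflection coefficient $\rho\in(0,1)$.
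Then $|w|^2=e^{-kt}+2\rho\cos\tau kt+\rho^2e^{kt}$, and the second derivative of $|w|^2$ at $t=0$
equals $k^2(1+\rho^2-2\tau^2\rho)$. If $\tau>1$, it vanishes for a certain $\rho$ and for all $k$
at once. A reflection coefficient independent of $k$ requires a jump of the coefficients, and the
weight $\delta''$ is singular. Our task is to get the same cancellation with smooth data.
\end{example}

We now fix the parameters. All square roots are principal ones. Put
\[
\theta=\arctan\frac1\tau,\qquad S=\{k\ne0:\ |\arg k|\le\theta\},\qquad z=\la k .
\]
For $k\in S$ we have $\frac\pi2-2\theta\le\arg z\le\frac\pi2$, and $z$ is purely imaginary on the
upper boundary ray of $S$. Put also
\[
a=\sqrt{1-i\tau},\qquad b=\sqrt{\tfrac12+i(\tau+1)},\qquad \gamma=a\sqrt{-i\tau}+b\sqrt\la .
\]

\begin{lemma}\label{Param}
For sufficiently large $\tau\ge4\pi$, for $k\in S$ and $a'\in\{a,\bar a\}$, the following holds.\\
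a) $0<\re\gamma<1.26$, $\ \im\gamma>0$, $\ \re(\gamma^2)>1.3$.\\
b) $\re k\ge0.98|k|$, $\ \sqrt{|\la|}\cos\theta\ge0.8|b|$, and the real parts of $a'\sqrt k$ and
$\bar a\sqrt{-i\tau k}$ are at least $2\sqrt{|k|}$.\\
c) The numbers $\kappa_\pm=\re\big((b\mp ia')e^{\pm i\pi/6}\sqrt{k/|k|}\big)$ are positive, and
$\kappa_+\kappa_->1.27^2$.\\
d) $\re\big((b\mp ia')\sqrt\z\big)>0$ if $\frac\pi4\le\pm\arg\z\le\frac\pi2$.
\end{lemma}

\begin{proof}
Let $\tau\to\infty$. We have $a\sqrt{-i\tau}=-i\tau+\frac12+o(1)$ and
$b\sqrt\la=i\tau+\frac34+\frac i2+o(1)$. So $\gamma\to\frac54+\frac i2$ and
$\re(\gamma^2)\to\frac{21}{16}$, which gives a). Next, $\theta\to0$,
$a\sim\sqrt\tau e^{-i\pi/4}$ and $b\sim\sqrt\tau e^{i\pi/4}$, which gives b). Since
$a^2+b^2=\frac32+i$,
\begin{gather*}
b+ia\sim2\sqrt\tau e^{i\pi/4},\qquad b-ia\sim\frac{(\frac32+i)e^{-i\pi/4}}{2\sqrt\tau},\\
b+i\bar a\sim i\sqrt{2\tau},\qquad b-i\bar a\sim\sqrt{2\tau}.
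\end{gather*}
These relations imply d) and the positivity of $\kappa_\pm$. Finally, uniformly in $k$, the product
$\kappa_+\kappa_-$ tends to $\infty$ for $a'=\bar a$, and for $a'=a$ it tends to
\[
\Big(\frac32\cos\frac\pi{12}+\sin\frac\pi{12}\Big)\cos\frac\pi{12}=1+\frac{3\sqrt3}8>1.64>1.27^2.
\qedhere
\]
\end{proof}

From now on $\tau$ is fixed. The constants implied by $\lesssim$, $\asymp$ and $O$ may depend on
$\tau$, $d$, $\sup|c_j|$ and fixed cut-off functions, but not on $L$. We fix a real
$\chi\in C^\infty(\R)$ with $\chi(t)=1$ for $t\le1$ and $\chi(t)=0$ for $t\ge2$. The Laplace
transform is denoted by $\hat h(\z)=\int_0^\infty h(t)e^{-\z t}dt$. If $|\arg c|<\frac\pi4$ and
$\re\z\ge0$, then
\begin{gather}
\int_0^\infty t^{-3/2}e^{-c^2/t-\z t}dt=\frac{\sqrt\pi}{c}\,e^{-2c\sqrt\z},\label{Levy}\\
\re(c\sqrt\z)\ge\sqrt{\re (c^2)\,\re\z}\,.\label{sqrt}
\end{gather}
The first formula is classical, and the second follows from
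$\cos^2(x+y)-\cos2x\cos2y=\sin^2(x-y)$. The leading part of our weight is the smooth function
\[
f_0(t)=2\re\Big(\frac a{\sqrt\pi}\,t^{-3/2}e^{-a^2/t}\Big),\quad t>0;\qquad f_0(t)=0,\quad t\le0 .
\]
It satisfies $|f_0(t)|\lesssim t^{-3/2}e^{-1/t}$, and
$\hat f_0(\z)=e^{-2a\sqrt\z}+e^{-2\bar a\sqrt\z}$. The last formula continues $\hat f_0$
analytically to $\C\setminus(-\infty,0]$.

\section{Decomposition of analytic functions in a sector}\label{Sect3}

In this section we split a function analytic in $S$ into three terms. One will be produced by a
correction of the weight, and the other two by the reflected wave and its conjugate. We put
\begin{gather*}
N(\z)=\frac{e^{-2b\sqrt{\z+6}}}{(\z+6)^2},\qquad M(k)=e^{-2a\sqrt{-i\tau k}},\qquad
B(k)=-\frac{M(k)N(\la k)}{\la k+6}.
\end{gather*}
If $\re k>0$, then $|\arg z|<\pi-\theta$. So $|z+6|\asymp1+|k|$ and $\sqrt{z+6}-\sqrt z$ is bounded.
Therefore $B$ is analytic in the right half-plane, and there
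\begin{equation}\label{B}
|B(k)|\asymp(1+|k|)^{-3}\big|e^{-2\gamma\sqrt k}\big|.
\end{equation}
Let
\[
\ell(k)=\min\{\re(\gamma\sqrt k),\re(\bar\gamma\sqrt k)\},\qquad
V(k)=(1+|k|)^{-15/4}e^{-2\ell(k)} .
\]
By Lemma~\ref{Param}\,a) and \eqref{sqrt}, for $\re k>0$,
\begin{equation}\label{ell}
\sqrt{|k|}\lesssim\ell(k)\le1.26\sqrt{|k|},\qquad \ell(k)\ge\sqrt{1.3\re k},
\end{equation}
and $\ell(k)=\re(\gamma\sqrt k)$ if $\im k\ge0$. Denote by $\Xc$ the Banach space of functions
$\Psi$, continuous on $S$ and analytic in its interior, with finite norm
$\|\Psi\|=\sup_S|\Psi|/V$.

For $\Psi\in\Xc$ put $\Psi^\sharp(k)=\overline{\Psi(\bar k)}$. If a quantity $U$ depends on $\Psi$
and $k$ (and, possibly, on real variables), we write
\[
U^*(\Psi,k)=\overline{U(\Psi^\sharp,\bar k)} .
\]
This operation preserves analytic dependence on $\Psi$ and on $k$. If $\Psi=\Psi^\sharp$ and $k$ is
real, then $U^*=\overline U$. The dependence on $\Psi$ will usually not be indicated.

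\begin{proposition}\label{Split}
There exist linear maps $\Psi\mapsto p\in L_2(0,1)$ and $\Psi\mapsto g\in C^\infty(\R)$ on $\Xc$
such that $\|p\|_{L_2}\lesssim\|\Psi\|$, $g^*=g$, $g(t)=0$ for $t\le0$,
\begin{equation}\label{g}
|g(t)|\lesssim\|\Psi\|\,e^{t-1.3/t},\qquad t>0,
\end{equation}
and the function
\[
\Lambda(k)=\widehat{\chi g}(k)+B(k)\hat p(\la k)+\big(B(k)\hat p(\la k)\big)^*
\]
satisfies $|\Lambda(k)-\Psi(k)|\lesssim\|\Psi\|e^{-k}$ for real $k\ge2$.
\end{proposition}

\begin{proof}
Let $\|\Psi\|\le1$. The upper boundary ray of $S$ consists of the points $k=i\xi/\la$, $\xi>0$. Put
$h(\xi)=(\Psi/B)(i\xi/\la)$. By \eqref{B}, $|h(\xi)|\lesssim(1+\xi)^{-3/4}$, so
$\|h\|_{L_2}\lesssim1$. Define
\[
p_0(t)=\frac1{2\pi}\int_0^\infty h(\xi)e^{i\xi t}d\xi,\qquad
P(z)=\frac1{2\pi}\int_0^\infty\frac{h(\xi)\,d\xi}{z-i\xi},
\]
the first integral being understood in the $L_2$ sense. Then $\|p_0\|_{L_2}\lesssim1$, $P=\hat p_0$
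for $\re z>0$, and $|P(z)|\lesssim|\re z|^{-1/2}$ by the Cauchy--Schwarz inequality. The function
$P$ is analytic outside the ray $i[0,\infty)$, and $\bar\partial P$ is the measure
$\frac12h(\xi)d\xi$ on this ray. Near a point $i\xi$, $\xi>0$, the function equal to
$(\Psi/B)(z/\la)$ for $\re z\ge0$ and to $0$ for $\re z<0$ has the same distributional derivative
$\bar\partial$. Thus $\mathbf 1_S\Psi-B(k)P(\la k)$ is analytic across the upper ray. Applying the
same to $\Psi^\sharp$, we see that
\[
H(k)=\mathbf 1_S(k)\Psi(k)-B(k)P(\la k)-\big(B(k)P(\la k)\big)^*
\]
coincides almost everywhere with a function analytic in the whole half-plane $\re k>0$. We have
$H^*=H$ and
\[
|H(k)|\lesssim(1+|k|)^{-3}e^{-2\ell(k)}\big(1+|\re\la k|^{-1/2}+|\re\bar\la k|^{-1/2}\big).
\]
The last factor has bounded averages over discs of radius $\frac12$, and $\ell$ is uniformly
continuous. So, by the mean value property,
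\[
|H(k)|\lesssim(1+|k|)^{-3}e^{-2\ell(k)},\qquad \re k\ge1 .
\]
Now put
\[
g(t)=\frac1{2\pi i}\int_{\re k=\sigma}H(k)e^{kt}dk,\qquad\sigma\ge1 .
\]
By \eqref{ell}, this function is smooth and does not depend on $\sigma$. It vanishes for $t\le0$,
satisfies $g^*=g$, and $\hat g=H$ for $\re k>1$. Choosing $\sigma=1+1.3/t^2$ and using \eqref{ell}
again, we get \eqref{g}. Let $p$ be the restriction of $p_0$ to $(0,1)$, extended by zero. For real
$k\ge2$, both $\hat g(k)-\widehat{\chi g}(k)$ and $P(\la k)-\hat p(\la k)$ are integrals over
$t\ge1$, and they are $O(e^{-k})$. The definition of $H$ now gives the estimate for $\Lambda-\Psi$.
\end{proof}

\section{The equation on the half-line}\label{Sect4}

Here we associate with $\Psi$ a potential $q$, and we show that $\Lambda$ is the main part of
$\int(f_0+\chi g)|w|^2dt$, where $w$ is a decaying solution of $w''=(z^2/4+q)w$ on the half-line.

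Denote by $\Yc$ the Banach space of functions
\[
Q(t)=\frac1{2\pi i}\int_{\re\z=\sigma}\hat Q(\z)e^{\z t}d\z,\qquad\sigma>-1,
\]
where $\hat Q$ is analytic for $\re\z>-1$ and $\|Q\|_{\Yc}=\sup_{\re\z>-1}|\hat Q/N|<\infty$. These
functions are smooth and vanish for $t\le0$. Taking $\sigma=-1+1/(2t^2)$ and using \eqref{sqrt}
with $\re(b^2)=\frac12$, we obtain
\begin{equation}\label{Qpoint}
|Q(t)|\lesssim\|Q\|_{\Yc}\,e^{-t-1/(2t)},\qquad t>0 .
\end{equation}
We note also that $|\hat Q(\z)|\lesssim\|Q\|_\Yc|e^{-2b\sqrt\z}|$ for $\re\z\ge0$.

Given $\Psi\in\Xc$, we take $p$ from Proposition~\ref{Split} and define the potential $q$ by
$\hat q=N\hat p$. Since $p$ is supported in $[0,1]$,
\begin{equation}\label{q}
|\hat q(\z)|\lesssim\|\Psi\|\,|N(\z)|\quad\text{for }\re\z\ge-5,\qquad
|q(t)|\lesssim\|\Psi\|\,e^{-5t}.
\end{equation}
In particular, $\|q\|_{\Yc}\lesssim\|\Psi\|$. For $\re z\ge0$ and $t\ge0$ put
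\[
K_zQ(t)=\int_0^\infty e^{-z(s-t)_+}Q(s)\,ds,\qquad (s-t)_+=\max(s-t,0).
\]
If $m=1-z^{-1}K_z(qm)$, then $w=e^{-zt/2}m$ solves $w''=(z^2/4+q)w$; this is the usual
Lippmann--Schwinger equation. We have
$K_zQ(t)=\int_0^t(1-e^{z(t-s)})Q(s)ds+\hat Q(z)e^{zt}$. Therefore, for $\sigma>0$,
$\sigma\ne\re z$,
\begin{equation}\label{Krepr}
K_zQ(t)=\frac1{2\pi i}\int_{\re\z=\sigma}\Big(\frac1\z+\frac1{z-\z}\Big)\hat Q(\z)e^{\z t}d\z
+\mathbf 1_{\sigma>\re z}\,\hat Q(z)e^{zt}.
\end{equation}
For $\sigma>\re z$ this is the inversion formula, and the other case follows by moving the line
across the pole $\z=z$.

In the next three lemmas $k\in S$, $z=\la k$, $\|Q\|_\Yc\le1$ and $\|\Psi\|\le1$.

\begin{lemma}\label{Point}
$|K_zQ(t)|\lesssim e^{-1/(2t)}+e^{-0.4\sqrt{|k|}}$ for $t>0$.
\end{lemma}

\begin{proof}
By \eqref{Qpoint}, $\int_0^t|Q|\,ds\lesssim e^{-1/(2t)}$. It remains to estimate
$J(t)=\int_t^\infty e^{-z(s-t)}Q(s)ds$. The function $s\re z+1/(2s)$ decreases for
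$s<t_*=(2\re z)^{-1/2}$ and increases for $s>t_*$; here $t_*=\infty$ if $\re z=0$. So
\eqref{Qpoint} gives $|J(t)|\lesssim e^{-1/(2t)}$ for $t\ge t_*$, while for $t<t_*$
\[
|J(t)|=\Big|\hat Q(z)e^{zt}-\int_0^te^{z(t-s)}Q(s)ds\Big|\lesssim|e^{zt-2b\sqrt z}|+e^{-1/(2t)} .
\]
Write $e^{-i\pi/4}b=b_1-ib_2$ and $e^{-i\pi/4}\sqrt z=z_1-iz_2$, with $b_1,b_2,z_1>0$, $z_2\ge0$.
Then $2b_1b_2=\frac12$, $2z_1z_2=\re z$, and
\[
\re(zt-2b\sqrt z)+\frac1{2t}=\re\Big(\sqrt{zt}-\frac b{\sqrt t}\Big)^2=\frac2t(z_1t-b_1)(z_2t-b_2).
\]
The point $t_*$ is the geometric mean of $t_1=b_1/z_1$ and $b_2/z_2$. So the right-hand side is
nonpositive for $t_1\le t<t_*$, and for such $t$ we get $|e^{zt-2b\sqrt z}|\le e^{-1/(2t)}$. For
$t\le t_1$,
\[
|e^{zt-2b\sqrt z}|\le|e^{zt_1-2b\sqrt z}|=e^{-1/(2t_1)} .
\]
Finally, $1/(2t_1)\ge\sqrt{|z|}\cos\theta/(2|b|)\ge0.4\sqrt{|k|}$ by Lemma~\ref{Param}\,b).
\end{proof}

\begin{lemma}\label{Product}
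The function $R=q\,K_zQ$ belongs to $\Yc$, and $\|R\|_\Yc\lesssim1$.
\end{lemma}

\begin{proof}
In the strip $|\re\z|\le5$ we have $|N(\z)|\asymp\varpi(\im\z)$, where
\[
\varpi(\xi)=(1+|\xi|)^{-2}e^{-2\re(b\sqrt{i\xi})}.
\]
The function $\re(b\sqrt{i\xi})$ equals $b_2\sqrt\xi$ for $\xi\ge0$ and $b_1\sqrt{|\xi|}$ for
$\xi\le0$, so it is subadditive on $\R$. It follows that
\begin{equation}\label{subadd}
\varpi(\xi-\xi')\varpi(\xi')\lesssim\varpi(\xi),\qquad
\int_\R\varpi(\xi-\xi')\varpi(\xi')\,d\xi'\lesssim\varpi(\xi).
\end{equation}
Use \eqref{Krepr} with $\sigma=1$ if $\re z\ge2$, and with $\sigma=3$ otherwise. For $\re\eta=-1$
this gives
\[
\hat R(\eta)=\frac1{2\pi i}\int_{\re\z=\sigma}\Big(\frac1\z+\frac1{z-\z}\Big)
\hat q(\eta-\z)\hat Q(\z)\,d\z+\mathbf 1_{\sigma>\re z}\,\hat q(\eta-z)\hat Q(z).
\]
The factor in parentheses is at most $2$ in absolute value, and all arguments of $\hat q$ and
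$\hat Q$ that occur lie in the strip. By \eqref{q} and \eqref{subadd}, $|\hat R/N|\lesssim1$ on the
line $\re\eta=-1$. Since $|R(t)|\lesssim e^{-5t}$, the function $\hat R$ is analytic and bounded for
$\re\eta\ge-1$, while $\log|1/N(\eta)|\lesssim1+\sqrt{|\eta|}$. By the Phragm\'en--Lindel\"of
principle, the bound for $\hat R/N$ holds in the whole half-plane.
\end{proof}

The next lemma is the crucial one. It says that the weight $f_0$ detects the reflected wave
$\hat Q(z)e^{zt}$ and almost nothing else.

\begin{lemma}\label{Linear}
We have
\[
\int_0^\infty f_0(t)e^{-kt}K_zQ(t)\,dt=M(k)\hat Q(z)+O\big(e^{-2.54\sqrt{|k|}}\big).
\]
\end{lemma}

\begin{proof}
By continuity, we may assume that $\re z>0$. By \eqref{Krepr} with a small $\sigma>0$, the integral
equals
\begin{equation}\label{contour}
\frac1{2\pi i}\int_{\re\z=\sigma}\frac{z}{\z(z-\z)}\,\hat Q(\z)\hat f_0(k-\z)\,d\z .
\end{equation}
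Let $\Gamma$ be the curve $\eta=\cos^2(\frac\pi6-is)$, $s\in\R$. It is the right branch of a
hyperbola with foci $0$, $1$ and asymptotic directions $e^{\pm i\pi/3}$, and it lies in the angle
$|\arg\eta|<\frac\pi3$. We move the line in \eqref{contour} to the right, to the curve $k\Gamma$.
The cut $k+[0,\infty)$ of $\hat f_0(k-\z)$ stays to the right of $k\Gamma$. Between the two
contours, for large $|\z|$, we have $\frac\pi4\le\pm\arg\z\le\frac\pi2$ and
\[
b\sqrt\z+a'\sqrt{k-\z}=(b\mp ia')\sqrt\z+o(1),\qquad a'\in\{a,\bar a\}.
\]
So, by Lemma~\ref{Param}\,d), there is no contribution from infinity. The only pole between the
contours is $\z=z$. Since $k-z=-i\tau k$, it contributes
\[
\hat Q(z)\hat f_0(-i\tau k)=M(k)\hat Q(z)+O\big(e^{-4\sqrt{|k|}}\big),
\]
by Lemma~\ref{Param}\,b). On $k\Gamma$ we have $\sqrt\z=\sqrt k\cos(\frac\pi6-is)$ and
$\sqrt{k-\z}=\sqrt k\sin(\frac\pi6-is)$. Therefore
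\[
2b\sqrt\z+2a'\sqrt{k-\z}=\sqrt k\,\big((b-ia')e^{s+i\pi/6}+(b+ia')e^{-s-i\pi/6}\big).
\]
By Lemma~\ref{Param}\,c), the real part of this expression is
\[
\sqrt{|k|}\,(\kappa_+e^s+\kappa_-e^{-s})\ge2\sqrt{\kappa_+\kappa_-|k|}\ge2.54\sqrt{|k|}.
\]
Thus $|\hat Q(\z)\hat f_0(k-\z)|\lesssim e^{-2.54\sqrt{|k|}}$ on $k\Gamma$. The integral of
$|z|\,|\z|^{-1}|z-\z|^{-1}$ over $k\Gamma$ is finite and does not depend on $k$.
\end{proof}

The Lippmann--Schwinger equation is needed only at the points $k_j=L\mu_j$, $j\ge1$, which lie far
from the vertex of $S$. We use this to modify it near the vertex. Put $\nu=\frac d2-1$ and, for
$s\in S$,
\[
G_j(s)=\frac{\sin\pi(\sqrt{s^2+\nu^2}-j-\nu)}{\pi(\sqrt{s^2+\nu^2}-j-\nu)},\quad j\ge0,\qquad
\Pi(s)=1-e^{-s}G_0(s).
\]
Since $\sqrt{\mu_i^2+\nu^2}=i+\nu$ for integers $i\ge1$, we have $G_j(\mu_i)=\delta_{ij}$ and
$\Pi(\mu_i)=1$. Further, $|\im\sqrt{s^2+\nu^2}|\le|\im s|$, $|\sqrt{s^2+\nu^2}-\nu|\le|s|$ and
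$\tau\ge4\pi$. Hence
\begin{equation}\label{G}
|G_j(s)|\le e^{\pi|\im s|}\le e^{\re s/4},\qquad|\Pi(s)|\lesssim\min(1,|s|),\qquad s\in S .
\end{equation}
For $\|\Psi\|\le1$ and $k\in S$, consider the equation
\begin{equation}\label{Qeq}
Q=q-\frac{\Pi(k/L)}{z}\,q\,K_zQ .
\end{equation}
By \eqref{G}, $|\Pi(k/L)/z|\lesssim(L+|k|)^{-1}$. So, by Lemma~\ref{Product}, for large $L$ the
Neumann series gives a solution $Q=Q(\cdot,k)\in\Yc$ with
\begin{equation}\label{Qq}
\|Q\|_\Yc\lesssim1,\qquad\|Q-q\|_\Yc\lesssim(L+|k|)^{-1}.
\end{equation}
We define
\[
m(t,k)=1-z^{-1}K_zQ(t),\qquad \Phi(k)=\int_0^\infty(f_0+\chi g)\,e^{-kt}\,m\,m^*\,dt .
\]
By \eqref{Qpoint} and the uniform convergence of the Neumann series, $\Phi$ is continuous on $S$ and
analytic in its interior. For $k=k_j$, $j\ge1$, \eqref{Qeq} means that $Q=qm$, so
\begin{equation}\label{LS}
m=1-z^{-1}K_z(qm),\qquad \sup_t|m|\lesssim1 .
\end{equation}

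\begin{proposition}\label{Error}
For large $L$ and $\|\Psi\|\le1$, the function $E=\Phi-\Lambda$ satisfies
\[
|E(k)|\lesssim\big(|k|^{-2}+|k|^{-1/4}\big)V(k),\qquad k\in S .
\]
\end{proposition}

\begin{proof}
Write $W=K_zQ$. Expanding $mm^*$, we get $E=\hat f_0(k)+E_1+E_1^*+E_2+E_2^*+E_3$, where
\begin{gather*}
E_1=-\frac1z\int_0^\infty f_0e^{-kt}W\,dt-B(k)\hat p(z),\qquad
E_2=-\frac1z\int_0^\infty\chi g\,e^{-kt}W\,dt,\\
E_3=\frac1{|\la|^2k^2}\int_0^\infty(f_0+\chi g)e^{-kt}WW^*dt .
\end{gather*}
The starred terms admit the same estimates as the unstarred ones. By Lemma~\ref{Param}\,b),
$|\hat f_0(k)|\lesssim e^{-4\sqrt{|k|}}$. By \eqref{g}, $|\chi g|\lesssim t^{-3/2}e^{-1.3/t}$. So
Lemma~\ref{Point} and \eqref{Levy} give
\begin{align*}
|kE_2|&\lesssim e^{-2\sqrt{1.8\re k}}+e^{-2\sqrt{1.3\re k}-0.4\sqrt{|k|}},\\
|k^2E_3|&\lesssim e^{-2\sqrt{2\re k}}+e^{-2\sqrt{\re k}-0.8\sqrt{|k|}} .
\end{align*}
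Since $\re k\ge0.98|k|$, each of these four exponentials is at most $e^{-2.6\sqrt{|k|}}$. Next, by
Lemma~\ref{Linear} and the identity $M(k)\hat q(z)=-(z+6)B(k)\hat p(z)$,
\[
zE_1=6B(k)\hat p(z)-M(k)\big(\hat Q(z)-\hat q(z)\big)+O\big(e^{-2.54\sqrt{|k|}}\big).
\]
By \eqref{Qq} and \eqref{B}, the first two terms are
$\lesssim|B(k)|\lesssim(1+|k|)^{3/4}V(k)$. It remains to note that
$e^{-2.54\sqrt{|k|}}\lesssim(1+|k|)^{-1}V(k)$, by \eqref{ell}.
\end{proof}

\section{Proofs of the theorems}\label{Sect5}

\begin{proof}[Proof of Theorem~\ref{Radial}]
We first define the coefficients near the centre of the ball. Then we describe the coefficients
and the weight that correspond to a given $\Psi$, and finally we choose $\Psi$ so that
\eqref{goal} holds. Throughout, $L$ is large.

\emph{The inner part of the ball.} On $0<r\le3$ choose smooth $\alpha,\beta$ with positive real
parts, equal to $r^{d-1},r^{d-3}$ for $r\le1$ and to $1/\la$, $\la L^2/4$ for $2\le r\le3$. Let
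$j\ge1$, $k=k_j$, $z=\la k$, and let $y$ be a nonzero regular solution of \eqref{ode} on $(0,3]$.
For $2\le t\le3$ it has the form
\[
y=e^{-zt/2}\big(C_1+C_2e^{-z(3-t)}\big).
\]
Multiplying \eqref{ode} by $\bar y$ and integrating over $1\le r\le2$, we obtain
\[
\frac k2e^{-3k}\big(|C_1|^2-|C_2|^2\big)=\re\big(\alpha\,\partial_ry\,\bar y\big)\big|_{r=2}
\ge\re\big(\alpha\,\partial_ry\,\bar y\big)\big|_{r=1}=j|y|^2\big|_{r=1}>0 .
\]
So $C_1\neq0$. Let $y_j(r)$ be the regular solution with $C_1=1$, and let $\rho_j$ be the
corresponding value of $C_2$. Then
\begin{equation}\label{inner}
|\rho_j|<1,\qquad|y_j(1)|^2\le k_je^{-3k_j}.
\end{equation}
These objects do not depend on $\Psi$.

\emph{The data corresponding to $\Psi$.} Let $\|\Psi\|\le1$. Define $\varphi$ by
$\varphi''=\chi q\varphi$ and $\varphi(t)=1$ for $t\ge2$. By \eqref{q} and Gronwall's inequality,
\begin{equation}\label{phi}
|\varphi(t)-1|\lesssim\|\Psi\|,\qquad0\le t\le3 .
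\end{equation}
Fix a real $\psi\in C_0^\infty(2,3)$ with $\int\psi\,dt=1$, and put
\begin{equation}\label{f}
f=\chi(f_0+g)+\Big(c_0-\int_0^2\chi(f_0+g)\varphi\varphi^*dt\Big)\psi .
\end{equation}
Then $f$ is smooth and supported in $[0,3)$, $f^*=f$, $|f|\lesssim1$, and
\begin{equation}\label{zero}
\int_0^3f\varphi\varphi^*dt=c_0 .
\end{equation}
For $j\ge1$ and $z=\la k_j$, let $m_j$ be the solution on $[0,3]$ of the equation
\begin{equation}\label{mj}
m_j(t)=1+\rho_je^{-z(3-t)}-\frac1z\int_0^3\big(e^{-z(s-t)_+}+\rho_je^{-z(3-t)}\big)(\chi qm_j)(s)\,ds .
\end{equation}
Since $|z|\ge L$ and $|\rho_j|<1$, it is given by the Neumann series, and $|m_j|\lesssim1$.
Differentiation shows that $w_j=e^{-zt/2}m_j$ solves $w''=(z^2/4+\chi q)w$. For $2\le t\le3$,
\begin{equation}\label{match}
w_j(t)=\varkappa_j\,y_j(5-t),\qquad \varkappa_j=1-\frac1z\int_0^3\chi qm_j\,ds=1+O(L^{-1}).
\end{equation}
The quantities that we need to annihilate are
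\[
D_j=\int_0^3fe^{-k_jt}m_jm_j^*\,dt-c_j|y_j(1)|^2\varkappa_j\varkappa_j^*,\qquad j\ge1 .
\]

\emph{Comparison with the half-line.} We claim that
\begin{equation}\label{ej}
e_j:=D_j-\Psi(k_j)-E(k_j)=O(e^{-k_j}).
\end{equation}
By \eqref{LS} and \eqref{mj}, on the interval $[0,1]$ each of the functions $m(\cdot,k_j)$ and $m_j$
solves an equation of the form
\[
h(t)=1+Ce^{-z(1-t)}-\frac1z\int_0^1e^{-z(s-t)_+}q(s)h(s)\,ds,\qquad C=O(1),
\]
with its own constant $C$. We subtract these equations and multiply by $e^{k_j(1-t)}$. Since
$e^{-k_j(s-t)_+}e^{k_j(s-t)}\le1$, the number
$\delta_j=\max_{[0,1]}e^{k_j(1-t)}|m_j(t)-m(t,k_j)|$ satisfies $\delta_j\lesssim1+\delta_j/L$. So
$\delta_j\lesssim1$ for large $L$. On $[0,1]$ we have $f=f_0+\chi g$, so the integrands in $D_j$ and
$\Phi(k_j)$ differ there by $O(e^{-k_j})$. The integrals over $t\ge1$ are $O(e^{-k_j})$, and so is
the last term in $D_j$, by \eqref{inner}. Thus $D_j-\Phi(k_j)=O(e^{-k_j})$. Since
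$\Phi=\Lambda+E$, Proposition~\ref{Split} gives \eqref{ej}.

\emph{The choice of $\Psi$.} For $\|\Psi\|\le1$ put
\[
(\Tc\Psi)(k)=-\Pi(k/L)^2E(k)-\sum_{j\ge1}e_j\,e^{(k_j-k)/2}\,G_j(k/L),\qquad k\in S .
\]
By Proposition~\ref{Error} and \eqref{G}, the norm in $\Xc$ of the first term is
\[
\lesssim\sup_{k\in S}\ \min(1,|k|/L)^2\big(|k|^{-2}+|k|^{-1/4}\big)\lesssim L^{-1/4}.
\]
By \eqref{ej}, \eqref{G} and $k_j\ge jL$, the sum is
$\lesssim e^{-L/2}e^{-\re k/4}\lesssim e^{-L/2}V(k)$. So $\Tc$ maps the unit ball of $\Xc$ into a
ball of radius $\epsilon\lesssim L^{-1/4}$ centred at zero.

The functions $p,q,g$ are linear in $\Psi$, and $Q,\varphi,m_j$ are sums of uniformly convergent
Neumann series. Hence, for each $k$, $(\Tc\Psi)(k)$ is analytic in $\Psi$ on every complex line
within the open unit ball. By Cauchy's inequality, $\Tc$ has Lipschitz constant at most $2\epsilon$
on the ball $\|\Psi\|\le\frac12$, and it is a contraction of this ball if $\epsilon<\frac12$.
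Moreover, $E^*=E$ and $e_j^*=e_j$, while $\Pi$ and $G_j$ are real on the positive half-line, so that
$\Tc(\Psi^\sharp)=(\Tc\Psi)^\sharp$. The fixed point of $\Tc$ therefore satisfies
\[
\Psi=\Psi^\sharp,\qquad\|\Psi\|\lesssim L^{-1/4}.
\]
At the point $k=k_j$ the equation $\Psi=\Tc\Psi$ reads $\Psi(k_j)=-E(k_j)-e_j$, that is, $D_j=0$.

\emph{Conclusion.} For this $\Psi$, the star in \eqref{f}, \eqref{zero} and $D_j$ is the complex
conjugation, and $f$ is real. We fix $L$ so large that, by \eqref{phi}, $\re(\varphi^2/\la)>0$ and
$\re(\la\varphi^2)>0$ on $[0,3]$. Define $\alpha,\beta,F$ for $2\le r\le5$ by \eqref{ansatz}; for
$r\le3$ this agrees with the earlier choice of $\alpha,\beta$. Extend $F$ by zero, and extend
$\alpha,\beta$ smoothly, with positive real parts, so that they equal $r^{d-1},r^{d-3}$ for $r\ge6$.
Then \eqref{A} defines an admissible $A$, and $F$ is smooth.

For $j=0$, the regular solution is $y=1$, and \eqref{goal} coincides with \eqref{zero}. For
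$j\ge1$, by \eqref{SL} and \eqref{match}, $w_j/\varphi$ is the continuation of the nonzero regular
solution $\varkappa_jy_j$. Since $|w_j|^2=e^{-k_jt}|m_j|^2$, \eqref{goal} coincides with $D_j=0$.
This proves \eqref{form}.

Finally, $F\not\equiv0$. Indeed, there is a sequence $t\to+0$ along which
$|f_0(t)|=2|a|\pi^{-1/2}t^{-3/2}e^{-1/t}$, while $g(t)=O(e^{-1.3/t})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
The example in Theorem~\ref{Radial} can be moved by a translation and a dilation into any closed
ball contained in $\Omega$. Taking all $c_j=0$, we get the case $n=0$.

Let $n\ge1$. Take $c_0=1$ and $c_j=0$ for $j\ge1$. By the mean value theorem, the right-hand side of
\eqref{form} is a positive multiple of $u(0)\overline{v(0)}$. We place copies of this example into
$n$ disjoint closed balls in $\Omega$, with centres $x_1,\dots,x_n$, and put $A=I$, $F=0$ elsewhere.
Then $(T_Fu,v)$ is a combination of $u(x_i)\overline{v(x_i)}$ with positive coefficients. It remains
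to check that the functionals $u\mapsto u(x_i)$ are linearly independent on $\Hc_A(\Omega)$.

Suppose that $\sum\epsilon_iu(x_i)=0$ for all $u\in\Hc_A(\Omega)$. In a ball
$\Omega'\supset\overline\Omega$, solve $\Div(A\nabla h)=\sum\epsilon_i\delta_{x_i}$ with $h=0$ on
$\partial\Omega'$. Green's formula, applied to $h$ and to solutions of \eqref{eq} in $\Omega'$ with
arbitrary smooth boundary values, shows that the normal derivative of $h$ vanishes on
$\partial\Omega'$. The complement of the $n$ balls in $\Omega'$ is connected and $h$ is harmonic
there, so $h=0$ on this complement. The flux of $\nabla h$ through a sphere closely surrounding the
$i$-th ball equals $\epsilon_i$, and hence $\epsilon_i=0$.
\end{proof}

\section{Discussion}\label{discussion}

Let $A,F$ be given by Theorem~\ref{Main} with $n=0$. Then the different positive weights $1$ and
$1+sF$, with small real $s\neq0$, generate the same Toeplitz operator. Separating the real and
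imaginary parts in \eqref{eq}, we get a strongly elliptic $2\times2$ system with real smooth
coefficients for which the finite rank theorem fails. There is also a consequence for inverse
problems. If $\partial\Omega$ is smooth, Green's formula shows that the Dirichlet-to-Neumann map of
the system
\[
\Div(A\nabla u)=0,\qquad \Div(\bar A\nabla w)=sFu
\]
does not depend on $s\in\C$.

In Theorem~\ref{Radial} the sequence $c_j$ is at our disposal. For $\Omega=\{|x|<6\}$, the operator
$T_F$ is diagonal in spherical harmonics, and its eigenvalue on the harmonics of degree $j$ has the
sign of $c_j$ and is at most $(2j+d)|c_j|$ in absolute value. So $T_F$ may also have infinite rank,
with eigenvalues of any prescribed signs that decay as fast as we like.

The construction leaves several questions unanswered. It needs a large $\tau$, so the values of
$\xi\cdot A\xi$, $\xi\in\R^d$, fill almost a whole half-plane. Example~\ref{toy} suggests that the
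same mechanism may work for every $\tau>1$, that is, as soon as these values do not fit into a right
angle. We have not proved this, and we do not know whether a counterexample exists with a smooth $A$
close to a real matrix. Nor do we know whether there is a scalar counterexample of higher order with
real coefficients. Finally, the complex conjugation in the product $u\bar v$ is essential for our
argument, which says nothing about the completeness of the products $uv$ for the equation
\eqref{eq}.

\end{document}
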